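\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cb}{\mathbb C}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\dc}{\mathcal D}
\newcommand{\oc}{\mathcal O}
\newcommand{\ci}{{\mathcal C}^\infty}
\newcommand{\ol}{\overline}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Solving $\dbar$ up to the boundary on pseudoconvex domains in $\cp^n$ above the middle degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper deals with the boundary behaviour of the Cauchy-Riemann equation in complex projective space. Throughout, $n\ge 3$, $\cp^n$ carries the Fubini-Study metric, and $\Omega\subset\cp^n$ is a pseudoconvex domain with non-empty $\ci$ boundary $b\Omega$. We put $\Omega^+=\cp^n\setminus\ol\Omega$. We study two questions, which are dual to each other:

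{\sl If a $\dbar$-closed $(p,q)$-form $f$ is smooth on $\ol\Omega$, or has coefficients in the Sobolev space $W^s(\Omega)$, does the equation $\dbar u=f$ have an equally regular solution?

If a $\dbar$-closed $(r,j)$-current on $\cp^n$ vanishes outside $\ol\Omega$, is it the $\dbar$ of a current which also vanishes outside $\ol\Omega$?}

The obstructions to the first problem form the groups $H^{p,q}_\infty(\ol\Omega)$ and $H^{p,q}_{W^s}(\Omega)$. The obstructions to the second form the Dolbeault cohomology group with prescribed support $H^{r,j}_{\ol\Omega,cur}(\cp^n)$. Laurent-Thi\'ebaut and Shaw \cite{LS} studied this group for $j=1$. They showed that it can be infinite dimensional for a Hartogs triangle in $\cp^2$, which is pseudoconvex but has a singular boundary point.

For a bounded domain in $\cb^n$, the first question was answered by Kohn \cite{K1}. If the boundary is real analytic, there are even subelliptic estimates, by the theorems of Kohn \cite{K2} and Diederich-Forn\ae ss \cite{DF}. Both results rest on the existence of a strictly plurisubharmonic function near the boundary, which $\cp^n$ does not provide (see \cite{Si}). For general $\Omega\subset\cp^n$, estimates have been obtained in $L^2$ and in $W^s$ for small $s<1/2$ (see \cite{BC,HI,CSW,FS}). Sobolev estimates on $\Omega$, and the $L^2$ theory on $\Omega^+$, are the subject of Problems 1 and 2 in the survey \cite{Sh}.

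Our main result is that the theorem of Kohn and Diederich-Forn\ae ss holds in $\cp^n$ in all degrees above the middle one.

\begin{thm}\label{analytic}
Assume that $b\Omega$ is real analytic. If $n/2<q\le n$ and $0\le p\le n$, then the $\dbar$-Neumann problem on $\Omega$ is subelliptic in bidegree $(p,q)$. There is $\ep>0$ such that the canonical solution operator maps $W^s(\Omega)$ into $W^{s+\ep}(\Omega)$ for all $s\ge0$. In particular
$$H^{p,q}_{W^s}(\Omega)=0\qquad\text{and}\qquad H^{p,q}_\infty(\ol\Omega)=0.$$
\end{thm}

For boundaries which are only smooth, we prove

\begin{thm}\label{smooth}
Let $n/2<q\le n$, and assume that the Levi form of $b\Omega$ has at most $q$ zero eigenvalues at each point. Then $H^{p,q}_{W^s}(\Omega)=0$ and $H^{p,q}_\infty(\ol\Omega)=0$ for all $p$ and all integers $s\ge0$.
\end{thm}

The hypothesis on the Levi form is empty for $q\ge n-1$. So in these degrees Theorem \ref{smooth} applies to \emph{every} smoothly bounded pseudoconvex domain. In $\cp^3$ and $\cp^4$ this is the whole range $q>n/2$. By duality we obtain

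\begin{cor}\label{dual}
Let $1\le j<n/2$ and $0\le r\le n$. Assume that $j=1$ or that $b\Omega$ is real analytic. Then

(i) $H^{r,j}_{\ol\Omega,cur}(\cp^n)=0$;

(ii) $\dbar:L^2_{r,j-1}(\Omega^+)\to L^2_{r,j}(\Omega^+)$ has closed range, and $H^{r,j-1}_{L^2}(\Omega^+)\cong H^{r,j-1}(\cp^n)$.
\end{cor}

For $j=1$, the groups with prescribed support in the $\ci$, $\mathcal C^k$ and $L^p$ categories inject into the group for currents \cite{LS}, so they vanish as well.

A compact real analytic subset of $\cb^n$ contains no germ of complex curve \cite{DF}. Theorem \ref{analytic} comes from the following projective counterpart of this fact, in which arbitrary singularities are allowed.

\begin{thm}\label{germs}
Let $A\subset\cp^n$ be a compact set which is the zero set of a real analytic function defined near $A$. Then every irreducible germ of complex analytic set of dimension $>n/2$ in $A$ lies in a projective variety contained in $A$.
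\end{thm}

The paper is arranged as follows. Section 1 contains a connectedness theorem of Fulton-Hansen type for complex spaces which may be singular and non-compact. In section 2 we relate boundary regularity to solving $\dbar$ with prescribed support, and recall Kohn's method of weights. Theorems \ref{germs} and \ref{analytic} are proved in section 3, and Theorem \ref{smooth} in section 4. The closing remarks discuss earlier work and the limits of our results.

\section{Connectedness properties near the diagonal}

We normalize the distance on $\cp^n$ by $\cos d(x,y)=|\langle x,y\rangle|/|x||y|$. If $X$ is a complex space, $\ol X$ denotes the conjugate space.

Call a holomorphic map $f:X\to\cp^n$ \emph{uniformly finite} if $\cp^n$ is covered by open sets $U$ such that each connected component of $f^{-1}(U)$ is mapped to $U$ properly and with finite fibres. Such sets $U$ will be called \emph{admissible}. There may be infinitely many components, and $f(X)$ need not be closed.

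\begin{thm}\label{conn}
Let $X$ be a connected, second countable, normal complex space of dimension $q>n/2$, and let $f:X\to\cp^n$ be uniformly finite. Then, for $0<\ep<\pi/2$, the set
$$\{(a,b)\in X\times X~|~d(f(a),f(b))<\ep\}$$
is connected.
\end{thm}

We will use the function $\phi:\cp^n\times\cp^n\to[0,+\infty]$ given by
$$\phi(x,y)=-\log\sin^2d(x,y)=\log|x|^2+\log|y|^2-\log|x\wedge y|^2 .$$

\begin{lem}\label{levi}
At each point where $0<\phi<\infty$, the Levi form of $\phi$ is positive definite on a subspace of codimension $n-1$.
\end{lem}
\begin{proof}
In a suitable orthonormal basis the point is $(e_0,ce_0+se_1)$, with $c,s>0$ and $c^2+s^2=1$. Consider the submanifold of dimension $n+1$ parametrized by
$$x=e_0+ae_1+\xi,\qquad y=ce_0+se_1+b(ce_1-se_0)+c\xi,$$
where $a,b\in\cb$ and $\xi\in{\rm span}(e_2,\dots,e_n)$ are small. On it,
$$x\wedge y=h(a,b)\,e_0\wedge e_1+s\,\xi\wedge e_1+\cdots .$$
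Here $h$ is holomorphic, $h(0,0)=s$, and the omitted terms are quadratic and orthogonal to $e_0\wedge e_1$. So the Levi form of $\log|x\wedge y|^2$ at the origin is $|\xi|^2$, and that of $\phi$ is $|a|^2+|b|^2+c^2|\xi|^2$.
\end{proof}

\begin{lem}\label{local}
Let $Y$ be a normal complex space of pure dimension $m\ge2$. Let $\pi:Y\to\cb^N$ be a holomorphic map with discrete fibres, and let $\pi(y)=0$. Let $\psi$ be a smooth real function on $\cb^N$ with $\psi(0)=0$, whose Levi form at $0$ is positive definite on a subspace of codimension at most $m-2$. Put $Y^+=\{\psi\circ\pi>0\}$. Then $y$ has arbitrarily small neighborhoods $V$ such that $V\cap Y^+$ is non-empty and connected.
\end{lem}
\begin{proof}
The subspaces of codimension $m-2$ on which the Levi form is positive form a non-empty open set. So we can choose one, $E=\{v=0\}$ with $v:\cb^N\to\cb^{m-2}$ linear, such that $\{v\circ\pi=0\}$ has dimension $2$ at $y$. Taylor's formula gives a holomorphic polynomial $P$ with $P(0)=0$ and a constant $a>0$ such that
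\begin{equation}\label{taylor}
\psi(z)\ge{\rm Re}\,P(z)+a|z|^2\qquad\text{for small }z\in E.
\end{equation}
Put $\tau=(v,P)$. After adding a small generic quadratic form to $P$ and decreasing $a$, we may assume that $\{\tau\circ\pi=0\}$ has dimension $1$ at $y$. Choose a linear form $\zeta$ such that $y$ is an isolated zero of $F=(\tau,\zeta)\circ\pi:Y\to\cb^m$.

We replace $Y$ by an arbitrarily small neighborhood of $y$ on which $F$ is a finite branched covering of a polydisc, with $F^{-1}(0)=\{y\}$. We may assume that \eqref{taylor} holds on $E\cap\pi(Y)$, and that $\psi$ is strictly plurisubharmonic on the fibres of $v$ near $\pi(Y)$. For a smaller polydisc $\Delta=\{|\tau|<\delta,\ |\zeta|<r\}$, let $V=F^{-1}(\Delta)$. Every component of $V$ is mapped onto $\Delta$ and hence contains $y$. Thus $V$ is connected and, being normal, irreducible.

Fix $r$. By \eqref{taylor}, $Y^+$ contains the preimage under $F$ of $\{\tau=0,\ r/2\le|\zeta|\le r\}$. It also contains the preimage of $\{\tau=\tau_0,\ |\zeta|\le r\}$, where $\tau_0=(0,\delta/2)$. Take $\delta$ small, and then a small ball $D$ around $\tau_0$. The Hartogs figure
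$$H=\{|\tau|<\delta,\ r/2<|\zeta|<r\}\cup\{\tau\in D,\ |\zeta|<r\}$$
then satisfies $F^{-1}(H)\subset Y^+$.

We claim that $F^{-1}(H)$ is connected. Let $g\in\oc(V)$ separate the points of some unramified fibre of $F$, and let $\chi\in\oc(\Delta)[T]$ be its characteristic polynomial. A splitting of $F^{-1}(H)$ would give a factorization $\chi=\chi_1\chi_2$ into monic polynomials of smaller degree over $\oc(H)$. By Hartogs' theorem their coefficients extend to $\Delta$. Since $V$ is irreducible, $\chi_1(g)$ or $\chi_2(g)$ vanishes on $V$. This is impossible, because $g$ takes $\deg\chi$ distinct values on one fibre.

Finally let $y'\in V\cap Y^+$, and let $C\subset V$ be the fibre of $\tau\circ\pi$ through $y'$. It is a curve, proper over $\{|\zeta|<r\}$, on which $\psi\circ\pi$ has no local maximum. So the component of $y'$ in $C\cap Y^+$ is not relatively compact in $C$, and therefore it meets $F^{-1}(H)$. Hence $V\cap Y^+$ is connected.
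\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
Let $Y=X\times X$, $\pi=f\times f$ and $Y_c=\{\phi\circ\pi>c\}$. The space $Y$ is normal of dimension $m=2q$, and $n-1\le m-2$. We have to show that $Y_c$ is connected for $c>0$.

The complement of $Y_0$ is the set $\{\langle f(a),f(b)\rangle=0\}$. It is a proper analytic subset of the connected normal space $X\times\ol X$, so $Y_0$ is connected. Thus two given points $y_0,y_1\in Y_c$ are joined by a path in $Y_{c'}$, for some $0<c'<c$. We will replace this path by one in $Y_c$. Since $\phi\circ\pi$ is not proper, we proceed by compactly supported steps of a fixed size.

Let $G=\{c'\le\phi\le c\}\subset\cp^n\times\cp^n$. Choose smooth functions $\chi_1,\dots,\chi_k\ge0$ with $\sum\chi_i\le1$ everywhere and $\sum\chi_i=1$ on $G$, such that $\chi_i$ has compact support in a product $U_i\times U_i'$ of admissible sets. Choose $\eta>0$ such that $(c-c')/\eta$ is an integer and all the functions
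$$\phi+\sum t_i\chi_i,\qquad 0\le t_i\le\eta,$$
satisfy the conclusion of Lemma \ref{levi} on $G$. It suffices to prove the following: if $c'+\eta\le e\le c$ and $y_0,y_1$ are joined by a path $\gamma$ in $Y_{e-\eta}$, then they are joined by a path in $Y_e$.

Only finitely many components of $\pi^{-1}(U_i\times U_i')$ meet the compact set $\gamma\cap\pi^{-1}({\rm supp}\,\chi_i)$. Let $\beta_i$ be equal to $\chi_i\circ\pi$ on these components and to $0$ elsewhere. Since $f$ is uniformly finite, $\beta=\sum\beta_i$ has compact support. Put
$$\psi_t=\phi\circ\pi+t\beta-e,\qquad 0\le t\le\eta.$$
The zeros of $\psi_t$ lie over $G$, so Lemma \ref{local} applies at each of them. Also $\beta=1$ on $\gamma\cap\pi^{-1}(G)$, so $\psi_\eta>0$ on $\gamma$.

Let $I$ be the set of $t\in[0,\eta]$ such that $y_0$ and $y_1$ are joined by a path in $\{\psi_t>0\}$. It is a relatively open interval containing $\eta$. Let $t=\inf I$, and suppose that $t\notin I$. Let $W_0$ be the component of $y_0$ in $\{\psi_t>0\}$, and let $W_1$ be the union of the other components. By Lemma \ref{local}, the closures of $W_0$ and $W_1$ are disjoint and cover $\{\psi_t\ge0\}$. Take disjoint open neighborhoods of these closures. As $\beta$ has compact support, they cover $\{\psi_{t'}>0\}$ for all $t'$ close to $t$. No such $t'$ belongs to $I$, a contradiction. Hence $t\in I$, and $t=0$ because $I$ is open. Since $\{\psi_0>0\}=Y_e$, the proof is complete.
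\end{proof}

Theorem \ref{conn} will be used to produce projective varieties in $b\Omega$. These are ruled out by topology.

\begin{lem}\label{topo}
$b\Omega$ contains no projective variety of dimension $\ge n/2$.
\end{lem}
\begin{proof}
Let $Z$ be such a variety. The flow of a vector field transverse to $b\Omega$ moves $Z$ off itself, so the square of its cohomology class is zero. But this class is a positive multiple of $h^k$, where $h$ is the hyperplane class and $2k\le n$.
\end{proof}

\section{Boundary regularity and prescribed support}

We will use the $L^2$ existence theorem for smoothly bounded pseudoconvex domains in $\cp^n$ (see \cite{HI,CSW,FS}):
\begin{equation}\label{L2}
H^{p,q}_{L^2}(\Omega)=0,\qquad 0\le p\le n,\quad 1\le q\le n.
\end{equation}
The next two propositions are duality arguments of the kind used in \cite{CS,FS,LS}. In both, $1\le q\le n-1$, $r=n-p$ and $j=n-q$.

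\begin{prop}\label{cur}
If $H^{p,q}_\infty(\ol\Omega)=H^{p,q+1}_\infty(\ol\Omega)=0$, then $H^{r,j}_{\ol\Omega,cur}(\cp^n)=0$.
\end{prop}
\begin{proof}
The $(r,j)$-currents supported in $\ol\Omega$ form the dual of the Fr\'echet space $\ci_{p,q}(\ol\Omega)$. Let $T$ be a $\dbar$-closed one. It annihilates the exact forms, hence the closed forms, so $\langle T,g\rangle$ depends only on $\dbar g$. The range of $\dbar$ in $\ci_{p,q+1}(\ol\Omega)$ is closed. By the open mapping and Hahn-Banach theorems, $\langle T,g\rangle=\langle S,\dbar g\rangle$ for some current $S$ supported in $\ol\Omega$. Thus $T=\pm\dbar S$.
\end{proof}

\begin{prop}\label{concave}
If $H^{p,k}_{W^1}(\Omega)=0$ for all $k\ge q$, then $\dbar:L^2_{r,j-1}(\Omega^+)\to L^2_{r,j}(\Omega^+)$ has closed range and $H^{r,j-1}_{L^2}(\Omega^+)\cong H^{r,j-1}(\cp^n)$.
\end{prop}
\begin{proof}
Let $\dbar_c$ be the minimal $L^2$ closure of $\dbar$ on $\Omega^+$. Its domain consists of the $L^2$ forms on $\cp^n$ which vanish on $\Omega$ and whose $\dbar$ is in $L^2$, and it is dual to the maximal closure \cite{CS}.

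Let $k\ge q$, and let $f$ be an $L^2$ form of bidegree $(p,k+1)$ which vanishes on $\Omega$ and is exact on $\cp^n$. Write $f=\dbar g$ with $g\in W^1(\cp^n)$. On $\Omega$ we have $g=\dbar h$ with $h\in W^1(\Omega)$. Extending $h$ to $W^1(\cp^n)$, we get $f=\dbar_c(g-\dbar h)$. So the range of $\dbar_c$ in this bidegree is exactly the space of such $f$, which is closed.

This also shows that the $\dbar_c$-cohomology in bidegree $(p,q+1)$ injects into $H^{p,q+1}(\cp^n)$. The map is onto, because a smooth closed $(p,q+1)$-form can be corrected by some $\dbar h$, $h\in W^1(\cp^n)$, so as to vanish on $\Omega$. Both assertions now follow from $L^2$ Serre duality \cite{CS}.
\end{proof}

Corollary \ref{dual} follows from these propositions and Theorems \ref{analytic} and \ref{smooth}.

We next put Kohn's method of weights \cite{K1} in the form needed in section 4. Our weight will not be plurisubharmonic, so we go through the argument. Fix a real function $\varphi\in\ci(\cp^n)$. Let $\|\cdot\|_s$ be the Sobolev norms on $\Omega$. Let $\|\cdot\|_{s,t}$, $(\cdot,\cdot)_t$ and $\dbar^*_t$ be the Sobolev norms, the inner product and the adjoint for the weight $e^{-t\varphi}$. Let $\dc$ be the space of forms in $\ci_{p,q}(\ol\Omega)$ which lie in the domain of $\dbar^*_t$; it does not depend on $t$. Put
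$$Q_t(u)=\|\dbar u\|^2_{0,t}+\|\dbar^*_tu\|^2_{0,t}.$$
Constants written $C$ are independent of $t$, while constants written $C_t$ may depend on it.

\begin{prop}\label{kohn}
Let $q\ge1$, and assume that for all large $t$
\begin{equation}\label{basic}
t\|u\|^2_{0,t}\le C\,Q_t(u)+C_t\|u\|^2_{-1},\qquad u\in\dc.
\end{equation}
Then $H^{p,q}_{W^s}(\Omega)=0$ for all integers $s\ge0$, and $H^{p,q}_\infty(\ol\Omega)=0$.
\end{prop}
\begin{proof}
By \eqref{L2}, the weighted Neumann operator $N_t$ exists, and $G_t=\dbar^*_tN_t$ solves the $\dbar$ equation. Fix $s$. We show that, for large $t$, $G_t$ is bounded on $W^k$ for all $k\le s$.

Let $f\in\ci_{p,q}(\ol\Omega)$ and $0<\delta\le1$. Following \cite{KN}, consider the coercive form $Q^\delta_t(u)=Q_t(u)+\delta\|\nabla u\|^2_{0,t}$. There is $u\in\dc$ with $Q^\delta_t(u,w)=(f,w)_t$ for all $w\in\dc$, and $u\to N_tf$ weakly as $\delta\to0$. The constants below do not depend on $\delta$.

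Choose finitely many real vector fields which generate the fields tangent to $b\Omega$. Let them act on forms through a metric connection which preserves the boundary condition. If $T$ is a product of $|T|$ of them, then $T$ and its weighted formal adjoint $T^*$ preserve $\dc$. We prove by induction on $k\le s$ that
\begin{equation}\label{ind}
\|u\|_k^2+\sum_{|T|\le k}Q^\delta_t(Tu)\le C_t\|f\|_k^2 .
\end{equation}
For $k=0$ this follows from \eqref{L2}. Assume it for $k-1$.

For $|T|=k$ we have $Q^\delta_t(u,T^*Tu)=(Tf,Tu)_t$. We commute $T$ and $T^*$ with $\dbar$, $\dbar^*_t$ and $\nabla$, and integrate by parts in the tangential directions. The operator $\dbar^*_t-\dbar^*_0$ has order zero and $T$ has a scalar principal symbol. So $t$ enters only in terms of lower order, which the induction hypothesis controls. With $\alpha=\|u\|_{k,t}+C_t\|f\|_k$ we get
$$Q_t^\delta(Tu)\le C\alpha\Big(\alpha+\sum_{|T'|=k}Q^\delta_t(T'u)^{1/2}\Big).$$
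Summing over $T$ gives
\begin{equation}\label{tang}
\sum_{|T|=k}Q^\delta_t(Tu)\le C\|u\|^2_{k,t}+C_t\|f\|^2_k .
\end{equation}
The boundary is non-characteristic for $\dbar+\dbar^*_t$, and also, uniformly in $\delta$, for the second order equation satisfied by $u$. Their principal parts do not depend on $t$. The first operator lets us estimate the derivatives of order $k$ which contain one normal derivative, and the equation lets us estimate those which contain several. With the induction hypothesis, this gives
\begin{equation}\label{norm}
\|u\|^2_{k,t}\le C\sum_{|T|=k}\|Tu\|^2_{0,t}+C_t\|f\|^2_k .
\end{equation}
Now apply \eqref{basic} to $Tu$ and use $\|Tu\|_{-1}\le C\|u\|_{k-1}$. By \eqref{tang} and \eqref{norm},
$$t\|u\|^2_{k,t}\le C\|u\|^2_{k,t}+C_t\|f\|^2_k .$$
For large $t$, this inequality and \eqref{tang} give \eqref{ind}.

Letting $\delta\to0$, we see that $v=(\dbar+\dbar^*_t)N_tf$ satisfies $\|Tv\|_0\le C_t\|f\|_k$ for $|T|\le k$. The normal derivatives of $v$ are given by the elliptic system $(\dbar+\dbar^*_t)v=f$. Hence $\|G_tf\|_k\le C_t\|f\|_k$, and by density this holds for all $f\in W^k$. The first assertion follows.

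Now let $f$ be smooth on $\ol\Omega$ and $\dbar$-closed, and let $v_s\in W^{s+1}$ satisfy $\dbar v_s=f$. Choose $t$ such that $G_t$ is bounded on $W^s$ and on $W^{s+2}$. For $h$ smooth on $\ol\Omega$, the form $v_{s+1}=h+G_t(f-\dbar h)$ is a solution in $W^{s+2}$. If $h$ is close enough to $v_s$ in $W^{s+1}$, then $\|v_{s+1}-v_s\|_s\le2^{-s}$. The sequence so constructed converges to a solution in $\ci(\ol\Omega)$.
\end{proof}

\section{The case of real analytic boundaries}

Let $A=\{\rho=0\}$ be as in Theorem \ref{germs}, with $\rho$ real valued. Choose a small $\ep>0$ such that $\rho$ has a polarization $R(x,y)$, defined for ${\rm dist}(x,A)<\ep$ and $d(x,y)<2\ep$. This means that $R$ is holomorphic in $x$, antiholomorphic in $y$, and $R(x,x)=\rho(x)$.

A \emph{small ball} is an open ball $B$ of radius $\ep$ centered on $A$. On $B\times B$ we have $R(y,x)=\ol{R(x,y)}$. We call a set $E\subset B$ \emph{null} if $R=0$ on $E\times E$. Null sets are contained in $A$. The following lemma is the device of \cite{DF}.

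\begin{lem}\label{segre}
Let $B$ be a small ball.

(i) Every irreducible, locally closed complex analytic set $Z\subset A\cap B$ is null.

(ii) Every null set $E\subset B$ lies in a null, closed complex analytic subset of $B$.
\end{lem}
\begin{proof}
(i) $R$ is holomorphic on the connected manifold $Z_{reg}\times\ol{Z}_{reg}$. It vanishes on the diagonal, which is totally real of maximal dimension.

(ii) The set $E^\perp=\{x\in B~|~R(x,y)=0\text{ for all }y\in E\}$ is closed and complex analytic. By the symmetry of $R$ we have $E\subset E^{\perp\perp}$. Since $E$ is null, $E\subset E^\perp$, and therefore $E^{\perp\perp}\subset E^\perp$. So $E^{\perp\perp}$ is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{germs}]
Call an irreducible complex germ in $A$ \emph{maximal} if it lies in no irreducible complex germ in $A$ of larger dimension. We may assume that the given germ $V_0$ is maximal. Let $q>n/2$ be its dimension. Let $\mathcal X$ be the set of all maximal germs of dimension $q$, and let $f:\mathcal X\to A$ send a germ to its base point.

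Let $B$ be a small ball and $V\in f^{-1}(B)$. By Lemma \ref{segre}, an irreducible representative of $V$ lies in an irreducible closed analytic subset $S$ of $B$, with $S\subset A$. Since $V$ is maximal, $\dim S=q$. So $V$ is a local branch of $S$, and $V$ determines $S$. We call $S$ a \emph{plaque} of $B$.

Every local branch of $S$ is maximal. Indeed, a branch which is not maximal would lie, by Lemma \ref{segre} again, in an irreducible closed analytic subset $S'\subset A$ of $B$ with $\dim S'>q$. Then $S\subset S'$, contrary to the maximality of $V$.

The points of the normalization of $S$ are its local branches. Hence $f^{-1}(B)$ is the disjoint union of the normalizations of the plaques of $B$. Normalization is a local operation, so these complex structures agree over the intersection of two small balls. Thus $\mathcal X$ is a Hausdorff normal complex space, and $f:\mathcal X\to\cp^n$ is uniformly finite. Let $X$ be the connected component of $V_0$. It is second countable, because finitely many small balls cover $A$, and the normalization of a plaque meets at most countably many of those over another ball.

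By Theorem \ref{conn}, the set
$$W=\{(a,b)\in X\times\ol X~|~d(f(a),f(b))<2\ep\}$$
is connected. Being normal, it is irreducible. The function $R(f(a),f(b))$ is holomorphic on $W$, and it vanishes near the diagonal by Lemma \ref{segre}(i). So it vanishes on all of $W$. This says that $f(X)\cap B$ is null for every small ball $B$.

By Lemma \ref{segre}(ii), $f(X)\cap B$ lies in a closed analytic subset $Z\subset A$ of $B$. It is a union of plaques, and by maximality each of them is an irreducible component of $Z$. The components of $Z$ form a locally finite family, so $f(X)\cap B$ is closed and analytic in $B$. Hence $f(X)$ is a closed analytic subset of $\cp^n$, and it is projective by Chow's theorem. It contains $V_0$ and lies in $A$.
\end{proof}

\begin{cor}\label{type}
If $b\Omega$ is real analytic, it contains no germ of complex analytic set of dimension $>n/2$.
\end{cor}
\begin{proof}
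The signed distance to $b\Omega$ is real analytic near $b\Omega$. Apply Theorem \ref{germs} and Lemma \ref{topo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
We use the following local theorem of Kohn \cite{K2} and Diederich-Forn\ae ss \cite{DF}. Let a domain in a Hermitian manifold have a pseudoconvex, real analytic boundary near a point $x$. If this part of the boundary contains no complex analytic set of dimension $q$, then a subelliptic estimate for $(p,q)$-forms holds near $x$.

By Corollary \ref{type}, this applies at every point of $b\Omega$. A partition of unity gives $\ep>0$ such that
$$\|u\|^2_\ep\le C\big(\|\dbar u\|_0^2+\|\dbar^*u\|_0^2+\|u\|_0^2\big),\qquad u\in\dc .$$
By \eqref{L2}, the last term can be dropped and the Neumann operator $N$ exists. By the regularity theorem for subelliptic problems (\cite{KN}, see also \cite{K2}), $\dbar^*N$ maps $W^s$ into $W^{s+\ep}$ for all $s\ge0$. Since $\dbar\,\dbar^*Nf=f$ when $\dbar f=0$, the theorem follows.
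\end{proof}

\section{The case of smooth boundaries}

We now assume the hypotheses of Theorem \ref{smooth}. Let $\rho$ be a defining function of $\Omega$, let $\theta=d^c\rho|_{b\Omega}$, and let $H=\ker\theta$ be the complex tangent bundle. The Levi form is the non-negative form $d\theta(X,JX)$ on $H$. Let $\Sigma\subset b\Omega$ be the compact set where it has exactly $q$ zero eigenvalues.

Near $\Sigma$, the eigenvectors for the $q$ smallest eigenvalues span a smooth complex subbundle $E\subset H$. On $\Sigma$ it is the kernel of $d\theta|_H$. For a real function $\varphi\in\ci(\cp^n)$, let $P\varphi$ be the trace over $E$ of the complex Hessian of $\varphi$.

\begin{prop}\label{weight}
There is a real function $\varphi\in\ci(\cp^n)$ with $P\varphi>0$ on $\Sigma$.
\end{prop}
\begin{proof}
Suppose not. By the Hahn-Banach theorem there is a probability measure $\mu$ on $\Sigma$ with $\int P\varphi\,d\mu=0$ for all $\varphi$. Let $K$ be its support. We will find a compact complex manifold of dimension $q$ in $K$, contradicting Lemma \ref{topo}.

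\emph{$K$ is invariant under the flows of the sections of $E$.} By Bony's theorem \cite{Bo}, it is enough to show that $dh$ vanishes on $E_x$ whenever $h$ is smooth and $h|_K$ has a local maximum at $x$. Without changing $dh(x)$, we may assume that $h(x)=0$ and $h<0$ on $K\setminus\{x\}$. We have
$$Pe^{\lambda h}=e^{\lambda h}\big(\lambda^2\,\big|\partial h|_E\big|^2+\lambda Ph\big).$$
Suppose that $dh\ne0$ on $E_x$. For large $\lambda$, the bracket is at least $1$ on a fixed neighborhood $V$ of $x$. On $K\setminus V$ it is at least $-C\lambda$, and there $h\le-2\delta$ for some $\delta>0$. Thus
$$0=\int Pe^{\lambda h}\,d\mu\ge e^{-\lambda\delta}\mu(V\cap\{h>-\delta\})-C\lambda e^{-2\lambda\delta},$$
which is false for large $\lambda$.

\emph{$K$ contains an immersed complex manifold of dimension $q$.} Let $X,Y$ be sections of $E$ and let $Z$ be a section of $H$. At a point of $K$, we examine the identity
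\begin{align*}
0={}&X\,d\theta(Y,Z)-Y\,d\theta(X,Z)+Z\,d\theta(X,Y)\\
&-d\theta([X,Y],Z)+d\theta([X,Z],Y)-d\theta([Y,Z],X).
\end{align*}
The first two terms vanish, since $K$ is invariant and the functions being differentiated are zero on $K$. The Levi form on $E$ is non-negative and zero on $\Sigma$, so it vanishes to second order there. This disposes of the third term. On $\Sigma$ the three brackets belong to $H$, so the last two terms vanish. Hence $[X,Y]\in E$ at each point of $K$.

Let $L\subset K$ be an orbit of the sections of $E$. By \cite{Su} it is a connected immersed submanifold with $E\subset TL$. We have just seen that $E$ is involutive on $L$, so $TL=E$ by the Frobenius theorem. Thus $L$ is an injectively immersed complex manifold of dimension $q$.

\emph{$L$ is compact.} Take holomorphic coordinates $(z,w)\in\cb^q\times\cb^{n-q}$ centered at a point of $K$, such that $E$ is given by $dw=a(z,w)\,dz$ with $\|a\|\le1/2$ for $|z|,|w|<3\delta$. Let $U=\{|z|<\delta,\ |w|<\delta\}$. Since $K$ is closed and invariant, segments in the $z$-space can be lifted to $L$. So each point of $L\cap U$ lies on a holomorphic graph over $\{|z|<\delta\}$ which is open in $L$ and has slope at most $1/2$. Two such graphs are equal or disjoint. In particular, the inclusion $L\to\cp^n$ is uniformly finite.

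Let $d_L$ be the intrinsic distance of $L$. Finitely many sets $U$ cover $K$. Hence there are $\ep_1,C>0$ such that the $d_L$-balls of radius $\ep_1$ are relatively compact in $L$, and
$$d_L(a,b)<\ep_1\quad\Longrightarrow\quad d_L(a,b)\le C\,d(a,b).$$
Take a small $\ep<\ep_1/C$. On the set $\{d<\ep\}\subset L\times L$, the conditions $d_L<\ep_1$ and $d_L\le C\ep$ are equivalent. They therefore define an open and closed subset, which contains the diagonal. By Theorem \ref{conn}, $d(a,b)<\ep$ implies $d_L(a,b)<\ep_1$. So $L$ is covered by finitely many $d_L$-balls of radius $\ep_1$, and it is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
By Proposition \ref{kohn}, it suffices to prove \eqref{basic} for the function $\varphi$ of Proposition \ref{weight}. Let $\mathsf H_\varphi$ and $\mathsf H_\rho$ denote the complex Hessians, acting on the antiholomorphic indices of $(p,q)$-forms. With $\rho$ suitably normalized, the Morrey-Kohn-H\"ormander formula (see \cite{CSW,FS}) gives, for $u\in\dc$,
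\begin{equation}\label{mkh}
I_t(u)+t(\mathsf H_\varphi u,u)_t\le Q_t(u)+C\|u\|^2_{0,t},
\end{equation}
where
$$I_t(u)=\|\ol\nabla u\|^2_{0,t}+\int_{b\Omega}\langle\mathsf H_\rho u,u\rangle e^{-t\varphi}.$$

Let $\nu$ be the pointwise adjoint of $\dbar\rho\wedge\cdot$, so that $\dc$ is defined by the condition $\nu u=0$ on $b\Omega$. Let $\mathsf L$ be a smooth endomorphism which equals $\Pi\mathsf H_\rho\Pi$ on $b\Omega$, where $\Pi$ is the orthogonal projection onto $\ker\nu$. Its eigenvalues on $\ker\nu$ are the sums of $q$ eigenvalues of the Levi form. In particular $\mathsf L\ge0$ on $b\Omega$. Put
$$Bu=(\rho u,\ \nu u,\ \mathsf Lu).$$
Suppose that a non-zero covector $u$ at $x\in\ol\Omega$ satisfies $Bu=0$. Then $x\in\Sigma$, and $u$ is the product of a $(p,0)$-covector with the $(0,q)$ volume element of $E_x$. So $\langle\mathsf H_\varphi u,u\rangle=P\varphi(x)|u|^2>0$. By compactness of the unit sphere bundle, there is $c>0$ such that
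\begin{equation}\label{point}
\langle\mathsf H_\varphi u,u\rangle\ge c|u|^2-C|Bu|^2\qquad\text{on }\ol\Omega .
\end{equation}

For $u\in\dc$ we have $|Bu|^2=|\mathsf Lu|^2\le C\langle\mathsf H_\rho u,u\rangle$ on $b\Omega$. Apply to $w=Bu$ the classical inequality (see \cite{FK})
$$\|w\|^2_{1/2}\le C\Big(\|\ol\nabla w\|_0^2+\|w\|_0^2+\int_{b\Omega}|w|^2\Big).$$
It gives $\|Bu\|^2_{1/2}\le C_t\big(I_t(u)+\|u\|^2_{0,t}\big)$. The embedding of $W^{1/2}$ in $L^2$ is compact. Hence, for each $t$ and each $\eta>0$,
$$\|Bu\|^2_{0,t}\le\eta\big(I_t(u)+\|u\|^2_{0,t}\big)+C_{t,\eta}\|u\|^2_{-1}.$$
Take $\eta=1/(Ct)$, with $C$ as in \eqref{point}. Then \eqref{mkh} and \eqref{point} yield
$$ct\|u\|^2_{0,t}\le Q_t(u)+C\|u\|^2_{0,t}+C_t\|u\|^2_{-1}.$$
For large $t$ this implies \eqref{basic}.
\end{proof}

\bigskip
\noindent{\bf Remarks:}

\begin{enumerate}

\item Our results solve the problems of \cite{Sh} in a range of degrees only. Nothing is claimed for $q\le n/2$. For $n/2<q<n-1$, we have not been able to remove the hypothesis on the Levi form from Theorem \ref{smooth}. Without it the complex varieties in $b\Omega$ may be singular, and our treatment of singular varieties uses the polarization of a real analytic defining function.

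\item Corollary \ref{type} does not use pseudoconvexity, and in that generality it is sharp for odd $n=2k+1$. The real quadric $\{|z'|=|z''|\}$, with $z',z''\in\cb^{k+1}$, contains the linear space $\{z'=z''\}$ of dimension $k$. This quadric is not pseudoconvex, and we do not claim that $n/2$ is the best bound in Theorem \ref{analytic}.

\item Corollary \ref{dual} fails if the boundary is allowed to be singular. The boundary of the Hartogs triangle $\{|z_1|>|z_2|\}\subset\cp^n$ is a union of hyperplanes, in agreement with Theorem \ref{germs}, but Lemma \ref{topo} no longer holds. As in \cite{LS}, the bounded holomorphic function $z_1/z_2$ on the exterior gives a non-zero class in bidegree $(0,1)$ with prescribed support.

\item Closed Levi-flat hypersurfaces in $\cp^n$, $n\ge3$, were excluded by Lins Neto \cite{LN} in the real analytic case and by Siu \cite{Siu} in the smooth case. Ni and Wolfson \cite{NW} treated real analytic Levi-flat submanifolds of higher codimension. These results concern manifolds which are entirely foliated, whereas Corollary \ref{type} excludes a single, possibly singular, germ. The Chow type theorems of \cite{Le,FMR} for singular Levi-flat hypersurfaces take the existence of algebraic leaves as a hypothesis.

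\item For compact $X$, Theorem \ref{conn} is a form of the connectedness theorem of Fulton and Hansen \cite{FH}. The last step in the proof of Proposition \ref{weight} is modelled on their proof that unramified maps are embeddings. Lemma \ref{local} is a version of the classical extension argument of Hartogs and Rothstein, and the use of bumps comes from Andreotti and Grauert \cite{AG}. The Hahn-Banach argument in section 4 is of the kind used by Sibony \cite{Si} to construct strictly plurisubharmonic functions. The bracket computation which follows it adapts the proof, due to Sommer and Freeman, that a Levi kernel of constant rank is integrable.

\end{enumerate}

\begin{thebibliography}{CSW}

\bibitem[AG]{AG} A. Andreotti and H. Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France \textbf{90} (1962).

\bibitem[BC]{BC} B. Berndtsson and Ph. Charpentier, \emph{A Sobolev mapping property of the Bergman kernel}, Math. Z. \textbf{235} (2000).

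\bibitem[Bo]{Bo} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969).

\bibitem[CSW]{CSW} J. Cao, M.-C. Shaw and L. Wang, \emph{Estimates for the $\dbar$-Neumann problem and nonexistence of $C^2$ Levi-flat hypersurfaces in $\cp^n$}, Math. Z. \textbf{248} (2004).

\bibitem[CS]{CS} D. Chakrabarti and M.-C. Shaw, \emph{$L^2$ Serre duality on domains in complex manifolds and applications},Trans. Amer. Math. Soc. \textbf{364} (2012).

\bibitem[DF]{DF} K. Diederich and J. E. Forn\ae ss, \emph{Pseudoconvex domains with real-analytic boundary}, Ann. of Math. \textbf{107} (1978).

\bibitem[FMR]{FMR} A. Fern\'andez-P\'erez, R. Mol and R. Rosas, \emph{Chow's theorem for real analytic Levi-flat hypersurfaces}, arXiv:2112.02084.

\bibitem[FK]{FK} G. B. Folland and J. J. Kohn, \emph{The Neumann problem for the Cauchy-Riemann complex}, Ann. of Math. Studies 75, Princeton, 1972.

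\bibitem[FS]{FS} S. Fu and M.-C. Shaw, \emph{Sobolev estimates and duality for $\dbar$ on domains in $\cp^n$}, Pure Appl. Math. Q. \textbf{18} (2022).

\bibitem[FH]{FH} W. Fulton and J. Hansen, \emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. \textbf{110} (1979).

\bibitem[HI]{HI} G. M. Henkin and A. Iordan, \emph{Regularity of $\dbar$ on pseudoconcave compacts and applications}, Asian J. Math. \textbf{4} (2000).

\bibitem[K1]{K1} J. J. Kohn, \emph{Global regularity for $\dbar$ on weakly pseudo-convex manifolds}, Trans. Amer. Math. Soc. \textbf{181} (1973).

\bibitem[K2]{K2} J. J. Kohn, \emph{Subellipticity of the $\dbar$-Neumann problem on pseudo-convex domains: sufficient conditions}, Acta Math. \textbf{142} (1979).

\bibitem[KN]{KN} J. J. Kohn and L. Nirenberg, \emph{Non-coercive boundary value problems}, Comm. Pure Appl. Math. \textbf{18} (1965).

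\bibitem[LS]{LS} C. Laurent-Thi\'ebaut and M.-C. Shaw, \emph{Solving $\dbar$ with prescribed support on Hartogs triangles in $\cb^2$ and $\cp^2$}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem[Le]{Le} J. Lebl, \emph{Algebraic Levi-flat hypervarieties in complex projective space}, J. Geom. Anal. \textbf{22} (2012).

\bibitem[LN]{LN} A. Lins Neto, \emph{A note on projective Levi flats and minimal sets of algebraic foliations}, Ann. Inst. Fourier \textbf{49} (1999).

\bibitem[NW]{NW} L. Ni and J. Wolfson, \emph{The Lefschetz theorem for CR submanifolds and the nonexistence of real analytic Levi flat submanifolds}, Comm. Anal. Geom. \textbf{11} (2003).

\bibitem[Sh]{Sh} M.-C. Shaw, \emph{$L^2$-Sobolev theory for $\dbar$ on domains in $\cp^n$}, arXiv:2507.19355.

\bibitem[Si]{Si} N. Sibony, \emph{Pseudoconvex domains with smooth boundary in projective spaces}, arXiv:2004.14694.

\bibitem[Siu]{Siu} Y.-T. Siu, \emph{Nonexistence of smooth Levi-flat hypersurfaces in complex projective spaces of dimension $\ge3$}, Ann. of Math. \textbf{151} (2000).

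\bibitem[Su]{Su} H. J. Sussmann, \emph{Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. \textbf{180} (1973).

\end{thebibliography}

\end{document}
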